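# The Kazhdan–Lusztig basis of the mirabolic Hecke algebra is cellular, and Travkin's cell conjecture holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu, Wan and Yu proved that the mirabolic Hecke algebra has a cellular basis. We prove that its canonical basis, given by the intersection cohomology of the orbit closures in $\mathrm{Fl}\times\mathrm{Fl}\times V$, is itself cellular, with cell datum given by the mirabolic RSK correspondence. We also prove Travkin's conjecture describing the Kazhdan–Lusztig cells of this basis, and we extend the cellularity theorem to mirabolic $q$-Schur algebras. The main step identifies the canonical basis with a part of the ordinary Kazhdan–Lusztig basis for $S_{2n}$.

## 1. Introduction

### 1.1 Setting

Put $\mathcal A=\mathbb Z[v^{\pm1}]$, $q=v^{-2}$ and $[n]=\{1,\dots,n\}$. The Hecke algebra $\mathcal H_r$ of $S_r$ has basis $H_y=v^{\ell(y)}T_y$, with $H_i^2=1+(v^{-1}-v)H_i$. Its Kazhdan–Lusztig basis consists of the bar-invariant elements $c_y\in H_y+\sum_{z<y}v\mathbb Z[v]H_z$. We write $c_i=c_{s_i}=H_i+v$.

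For a prime power $q$, let $V=\mathbb F_q^n$ and let $\mathrm{Fl}$ be the set of complete flags in $V$. The $GL(V)$-invariant functions on $\mathrm{Fl}\times\mathrm{Fl}\times V$ form an algebra under
$$(fg)(F,F',u)=\sum_{F'',u'}f(F,F'',u')\,g(F'',F',u-u').$$
Its generic form over $\mathcal A$ is the *mirabolic Hecke algebra* $\mathcal R=\mathcal R_n$ [So, Ro]. It contains $\mathcal H_n$ as the functions supported on $u=0$. Exchanging the two flags defines an anti-involution $\sigma$.

We recall the orbits and the canonical basis from [Tr]. For $w\in S_n$, write $i\preceq_w j$ if $i\le j$ and $w(i)\le w(j)$. Let $RB_n$ be the set of pairs $(w,\beta)$ with $\beta\subseteq[n]$ a lower ideal for $\preceq_w$. It has $\sum_k\binom nk^2k!$ elements. A pair $(F,F')$ has relative position $w$ if, for some basis $e_1,\dots,e_n$,
$$F_j=\operatorname{span}\{e_i:w(i)\le j\},\qquad F'_j=\operatorname{span}\{e_i:i\le j\}.$$
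(Travkin lists the flags in the opposite order.) For an ideal $\beta$, the space $V_\beta=\operatorname{span}\{e_i:i\in\beta\}$ does not depend on the choice of this basis. The orbit labelled $(w,\beta)$ consists of the triples in relative position $w$ for which $\beta$ is the smallest ideal with $u\in V_\beta$.

Let $T_{w,\beta}$ be the characteristic function of this orbit, and put $H_{w,\beta}=v^{\ell(w)+|\beta|}T_{w,\beta}$. Let $\mathcal L_{\mathcal R}$ be the $\mathbb Z[v]$-span of the $H_{w,\beta}$. For $0\le k\le n$ put
$$E_k=v^k\,\mathbf 1_{\{F=F',\ u\in F_k\}} .$$
Verdier duality gives a semilinear involution of $\mathcal R$ with $\overline{E_k}=E_k$ and $\overline{hfh'}=\bar h\bar f\,\overline{h'}$ for $h,h'\in\mathcal H_n$. The *Kazhdan–Lusztig basis* element $C_{w,\beta}$ is the unique bar-invariant element of $H_{w,\beta}+v\mathcal L_{\mathcal R}$. It is the normalized class of the intersection cohomology complex of the orbit closure.

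### 1.2 Mirabolic RSK

Let $\mathcal P_n$ be the set of *partial permutations*: words $x=x_1\cdots x_n$ in $[n]\cup\{\infty\}$ with no repeated finite letter. Define $\hat x\in S_{2n}$ by replacing the letters $\infty$, from left to right, by $n+1,n+2,\dots$, and then appending the unused letters of $[2n]$ in increasing order.

Given $(w,\beta)\in RB_n$, define $x=x(w,\beta)\in\mathcal P_n$ as follows. Start with an empty set $\mathsf r$. For $i=1,\dots,n$:

* If $i\in\beta$, put $x_i=w(i)$.
* If $i\notin\beta$, let $x_i$ be the least element of $\mathsf r\cup\{\infty\}$ exceeding $w(i)$. Remove $x_i$ from $\mathsf r$ if it is finite, and add $w(i)$ to $\mathsf r$.

After step $i$ we have $\mathsf r=\{w(1),\dots,w(i)\}\setminus\{x_1,\dots,x_i\}$.

Let $P,Q$ be the Robinson–Schensted insertion and recording tableaux of $\hat x$, of shape $\lambda$. Let $\mathfrak s,\mathfrak t$ be their restrictions to $[n]$, and let $\theta=(\lambda_2,\lambda_3,\dots)$. Put
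$$\operatorname{RSK}(w,\beta)=(\theta,\mathfrak s,\mathfrak t).$$
This restates Travkin's algorithm [Tr, §3]. His symbol @ is our $\infty$, the finite part of his auxiliary row is $\mathsf r$, and his $(T_1,T_2)$ is $(\mathfrak t,\mathfrak s)$.

Let $\Lambda$ be the set of partitions of size at most $n$, ordered by
$$\theta'\le\theta\iff\sum_{i\ge j}\theta'_i\ge\sum_{i\ge j}\theta_i\quad\text{for all }j\ge1 .$$
Let $M(\theta)$ be the set of standard tableaux with $n$ boxes whose shape $\nu$ satisfies $\nu_1\ge\theta_1\ge\nu_2\ge\theta_2\ge\cdots$. Then RSK is a bijection $RB_n\to\bigsqcup_{\theta\in\Lambda}M(\theta)^2$.

We also use the involution $(w,\beta)^\flat=(w_0ww_0,\,w_0([n]\setminus\beta))$ of $RB_n$, where $w_0\in S_n$ is the longest element.

### 1.3 Previous results

Rosso [Ro, §7] conjectured that the mirabolic Hecke algebra is cellular. Chen, Liu, Wan and Yu [CLWY] proved this over every commutative ring in which $q$ is invertible. Their bases are assembled from cellular bases of smaller Hecke algebras, using the idempotents of Wan [Wa]. They raise the question of Kazhdan–Lusztig-type cellular bases and of the relation to Travkin's basis.

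Rosso had also considered Travkin's basis. He set it aside because the bar involution of $\mathcal R$ is not multiplicative, and he suggested looking for a cellular basis related to mirabolic RSK.

Travkin [Tr, Conjecture 1] conjectured that the two-sided Kazhdan–Lusztig cells of the $\mathcal H_n$-bimodule $\mathcal R$ are the fibres of $(w,\beta)\mapsto(\operatorname{sh}\mathfrak s,\theta,\operatorname{sh}\mathfrak t)$. He proved the analogous statement for microlocal cells and a partial result for Kazhdan–Lusztig cells. The statement is still recorded as a conjecture in [Ng] (November 2026).

I have not been able to consult the sequel announced in [CLWY] or the very recent preprint [New].

### 1.4 New results

**Theorem A.** *Put $C^\theta_{\mathfrak s,\mathfrak t}=C_{w,\beta}$, where $\operatorname{RSK}((w,\beta)^\flat)=(\theta,\mathfrak s,\mathfrak t)$. Then $(\Lambda,M,C,\sigma)$ is a cell datum for the algebra $\mathcal R$ in the sense of [GL]. That is, $\sigma(C^\theta_{\mathfrak s,\mathfrak t})=C^\theta_{\mathfrak t,\mathfrak s}$, and for every $f\in\mathcal R$,*
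$$C^\theta_{\mathfrak s,\mathfrak t}\,f\equiv\sum_{\mathfrak t'\in M(\theta)}r_f(\mathfrak t,\mathfrak t')\,C^\theta_{\mathfrak s,\mathfrak t'}\pmod{\operatorname{span}\{C^{\theta'}_{\bullet,\bullet}:\theta'<\theta\}},\tag{1}$$
*with coefficients in $\mathcal A$ that are independent of $\mathfrak s$.*

Theorem A strengthens the main theorem of [CLWY], which it implies over every base ring (Corollary 10). It also extends to mirabolic $q$-Schur algebras (Corollary 11).

As usual, the left preorder on the basis is generated by the relation "$C'$ occurs in $hC$ for some $h\in\mathcal H_n$". The right and two-sided preorders are defined similarly, and cells are the associated equivalence classes.

**Theorem B (Travkin's conjecture).** *Write $\operatorname{RSK}(w,\beta)=(\theta,\mathfrak s,\mathfrak t)$. The left, right and two-sided cells of the $\mathcal H_n$-bimodule $\mathcal R$ are the fibres of*
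$$(\operatorname{sh}\mathfrak s,\theta,\mathfrak t),\qquad(\mathfrak s,\theta,\operatorname{sh}\mathfrak t),\qquad(\operatorname{sh}\mathfrak s,\theta,\operatorname{sh}\mathfrak t),$$
*respectively. The bimodule of the two-sided cell $(\nu,\theta,\nu')$ is, with its basis, the outer tensor product of the Kazhdan–Lusztig cell modules of $\mathcal H_n$ of shapes $\nu$ and $\nu'$. In particular, it is irreducible over $\mathbb Q(v)$.*

Both theorems rest on the following description of the canonical basis.

**Theorem C.** *Let $\mathcal N=\mathcal H_{2n}\big/\sum_{n<j<2n}(c_j\mathcal H_{2n}+\mathcal H_{2n}c_j)$. There is an isomorphism of $\mathcal H_n$-bimodules $\varphi:\mathcal R\to\mathcal N$ that sends $C_{w,\beta}$ to the class of $c_{\hat x}$, where $x=x(w,\beta)$.*

Theorem C concerns only the bimodule structure. To recover the algebra structure, we compare Jucys–Murphy elements of $\mathcal H_{2n}$ and $\mathcal H_{2n+1}$.

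Several ideas come from earlier work. Travkin passes to a larger symmetric group in his study of conormal varieties. A link with partial permutations at $q=1$ appears in [Ng]. Letting $m$ vary in the double cosets $S_m\backslash S_{n+m}/S_m$ is familiar from Olshanski's semigroup method.

### 1.5 Standard facts

We use the elementary properties of the Robinson–Schensted correspondence $y\mapsto(P(y),Q(y))$, and the following facts about $\mathcal H_r$. See [KL], [GL, Example 1.2] and, for the dominance order, [Ge].

* **(K1)** The module $c_i\mathcal H_r$ is spanned by the $c_y$ with $s_iy<y$, and $H_ic_y=v^{-1}c_y$ for these $y$. The anti-involution $\sigma:H_y\mapsto H_{y^{-1}}$ sends $c_y$ to $c_{y^{-1}}$.
* **(K2)** The left cells of $S_r$ are the fibres of $Q$.
* **(K3)** Write $c_y=c_{P,Q}$, with $P,Q$ of shape $\lambda$. Then $hc_{P,Q}\equiv\sum_{P'}\rho_h(P',P)c_{P',Q}$ modulo basis elements whose shape is strictly dominated by $\lambda$. The coefficients do not depend on $Q$.

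Applying $\sigma$ gives the right-handed versions.

## 2. A presentation of the bimodule $\mathcal R$

Put
$$U_{w,\beta}=\sum_{\gamma\subseteq\beta}v^{|\beta|-|\gamma|}H_{w,\gamma},$$
where $\gamma$ runs over ideals for $\preceq_w$. This is $v^{\ell(w)+|\beta|}$ times the characteristic function of the triples in relative position $w$ with $u\in V_\beta$. These elements form a $\mathbb Z[v]$-basis of $\mathcal L_{\mathcal R}$, and $U_{w,\beta}\equiv C_{w,\beta}\pmod{v\mathcal L_{\mathcal R}}$.

**Lemma 1.** *If $\ell(ab)=\ell(a)+\ell(b)$, then $H_aE_kH_b=U_{ab,\,b^{-1}[k]}$. Every $U_{w,\beta}$ has this form.*

*Proof.* Let $w=ab$. The lengths add exactly when every inversion of $b$ is an inversion of $w$. Equivalently, $b:[n]\to[n]$ is a linear extension of $\preceq_w$.

In that case, a flag $F''$ with $(F,F'')$ in position $a$ and $(F'',F')$ in position $b$ exists exactly when $(F,F')$ is in position $w$. It is then unique, and $F''_k=\operatorname{span}\{e_i:b(i)\le k\}$. This proves the formula. The last assertion holds because every ideal is an initial segment of some linear extension. ∎

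**Proposition 2.** *As an $\mathcal H_n$-bimodule, $\mathcal R$ is generated by $E_0,\dots,E_n$ with defining relations*
$$H_iE_k=E_kH_i\quad(i\ne k),\tag{R1}$$
$$c_kE_kc_k=c_k(E_{k-1}+E_{k+1})\quad(1\le k<n).\tag{R2}$$

*Proof.* Generation and (R1) follow from Lemma 1.

Both sides of (R2) vanish unless $F_j=F'_j$ for all $j\neq k$. On such triples, the left side is $v^{k+2}$ times the number of $k$-dimensional spaces between $F_{k-1}$ and $F_{k+1}$ that contain $u$. This number is $q\mathbf 1_{u\in F_{k-1}}+\mathbf 1_{u\in F_{k+1}}$, which gives (R2).

Let $\widetilde{\mathcal R}$ be the bimodule with this presentation. It surjects onto $\mathcal R$, which is free of rank $|RB_n|$. So it suffices to span $\widetilde{\mathcal R}$ by $|RB_n|$ elements.

Give the monomial $H_aE_kH_b$ degree $\ell(a)+\ell(b)$, and put $W_k=S_k\times S_{n-k}$. By (R1), every monomial is a combination of *normal* monomials
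$$X=H_{a'}E_kH_zH_{b'}$$
of no larger degree. Here $z\in W_k$, $a'$ is minimal in $a'W_k$, and $b'$ is minimal in $W_kb'$. The data $(a',k,z,b')$ are determined by $w=a'zb'$ and the subset $\beta=b'^{-1}[k]$. By induction on degree, it suffices to show that $X$ is a combination of monomials of smaller degree whenever $\beta$ is not an ideal for $\preceq_w$.

In that case there are $i\in\beta$ and $j\notin\beta$ with $j\prec_wi$. We may take $i$ maximal in $\beta$ and $j$ minimal in its complement $\beta^c$. Choose $b\in S_n$ such that $b(\beta)=[k]$, $b(i)=k$, $b(j)=k+1$, and $b$ is order preserving for $\preceq_w$ on each of $\beta$ and $\beta^c$. Then $b=z_2b'$ with $z_2\in W_k$.

On each of $\beta$ and $\beta^c$, the map $b'$ identifies $\preceq_w$ with $\preceq_z$. Hence $z_2$ is a linear extension of $\preceq_z$, so $z=z_1z_2$ with lengths adding. By (R1), $X=H_aE_kH_b$ with $a=a'z_1$, and this monomial has the same degree as $X$.

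Now $a(k)=w(i)>w(j)=a(k+1)$ and $b^{-1}(k)=i>j=b^{-1}(k+1)$. Therefore
$$X=H_{as_k}(H_kE_kH_k)H_{s_kb}.$$
Relation (R2) expresses $H_kE_kH_k$ through monomials of degree at most $1$, which finishes the proof. ∎

## 3. Proof of Theorem C

### 3.1 The bimodule $\mathcal N$

For $m\ge n$ put $J_m=\{n+1,\dots,n+m-1\}$ and
$$I_m=\sum_{j\in J_m}(c_j\mathcal H_{n+m}+\mathcal H_{n+m}c_j).$$
This is a bar-stable $\mathcal H_n$-sub-bimodule. By (K1), it is spanned by the $c_y$ for which $y$ has a left or right descent in $J_m$. The remaining permutations are exactly the $\hat x\in S_{2n}\subseteq S_{n+m}$ with $x\in\mathcal P_n$.

Thus the inclusion $\mathcal H_{2n}\subseteq\mathcal H_{n+m}$ identifies $\mathcal N=\mathcal N_n$ with $\mathcal H_{n+m}/I_m$ for every $m\ge n$. Write $\langle h\rangle$ for the class of $h$, and put
$$B_x=\langle c_{\hat x}\rangle,\qquad N_x=\langle H_{\hat x}\rangle,\qquad\widetilde N_x=(-v)^{-\ell(\hat x)}N_x .$$

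For $y\in S_{n+m}$, let $\operatorname{wd}(y)\in\mathcal P_n$ be the word $y(1)\cdots y(n)$ with all letters greater than $n$ replaced by $\infty$. Removing descents in $J_m$ one at a time gives
$$\langle H_y\rangle=(-v)^{\ell(y)}\widetilde N_{\operatorname{wd}(y)}.\tag{2}$$
Hence $B_x\in N_x+\sum_{\ell(\hat x')<\ell(\hat x)}v\mathbb Z[v]N_{x'}$. So $\{B_x\}$ and $\{N_x\}$ are bases of the same $\mathbb Z[v]$-lattice $\mathcal L$, and $B_x$ is the unique bar-invariant element of $N_x+v\mathcal L$.

Let $xs_i$ denote $x$ with the letters in positions $i,i+1$ exchanged. For $1\le i<n$,
$$N_xH_i=\begin{cases}N_{xs_i}&x_i<x_{i+1},\\ N_{xs_i}+(v^{-1}-v)N_x&x_i>x_{i+1},\\ -vN_x&x_i=x_{i+1}=\infty.\end{cases}\tag{3}$$
The left action is obtained by applying $\sigma$, which sends $N_x$ to $N_{x^{-1}}$. Here $(x^{-1})_j$ is the position of $j$ in $x$, or $\infty$ if $j$ does not occur.

Set $\mathcal N_0=\mathcal R_0=\mathcal A$. Define $\alpha,\iota:\mathcal N_{n-1}\to\mathcal N_n$ by
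$$\alpha(N_x)=N_{1\,(x_1+1)\cdots(x_{n-1}+1)},\qquad\iota(N_x)=N_{x\infty}+vN_{xn},$$
where juxtaposition is concatenation of words. The map $\alpha$ is induced by the embedding $H_i\mapsto H_{i+1}$. So it commutes with bar and intertwines $H_i$ with $H_{i+1}$ on both sides. By (3), $\iota$ is a map of $\mathcal H_{n-1}$-bimodules.

### 3.2 The map $\varphi$

For $A\subseteq[n]$, let $1_A$ be the word whose $i$-th letter is $i$ if $i\in A$ and $\infty$ otherwise. Define
$$Z_k=Z_k^{(n)}=\sum_{[k]\subseteq A\subseteq[n]}v^{|A|-k}N_{1_A}.$$
Then
$$Z_k^{(n)}=\alpha(Z_{k-1}^{(n-1)})\quad(k\ge1),\qquad Z_k^{(n)}=\iota(Z_k^{(n-1)})\quad(k<n).\tag{4}$$

**Lemma 3.** *The $Z_k$ satisfy (R1) and (R2). Hence there is a bimodule map $\varphi:\mathcal R\to\mathcal N$ with $\varphi(E_k)=Z_k$.*

*Proof.* Fix $i$ and put $H=H_i$, $c=c_i$. For $A\subseteq[n]\setminus\{i,i+1\}$ put
$$p_0=N_{1_A},\qquad p_1=N_{1_{A\cup\{i\}}},\qquad p_2=N_{1_{A\cup\{i,i+1\}}}.$$
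By (3), we have $Hp_0=p_0H=-vp_0$, $Hp_2=p_2H$ and $N_{1_{A\cup\{i+1\}}}=Hp_1H$. Put
$$z_0=p_0+v(p_1+Hp_1H)+v^2p_2,\qquad z_1=p_1+vp_2,\qquad z_2=p_2.$$
By the quadratic relation, $p_1+Hp_1H$ commutes with $H$. Hence so do $z_0$ and $z_2$. As $A$ varies, $Z_k$ is a combination of the elements $z_0$ if $k<i$, and of the elements $z_2$ if $k>i$. This proves (R1).

For $t=0,1,2$ we have $Z_{i-1+t}=\sum_{A\supseteq[i-1]}v^{|A|-i+1}z_t$. Since $cp_0=0$, $cH=v^{-1}c$ and $c^2=(v+v^{-1})c$,
$$c(z_0+z_2)=cp_1(v+H)+(1+v^2)cp_2=cz_1c.$$
This proves (R2). ∎

### 3.3 Reduction modulo $v$

**Lemma 4.** *The map $(w,\beta)\mapsto x(w,\beta)$ is a bijection $RB_n\to\mathcal P_n$.*

*Proof.* The two sets have the same size, so it suffices to undo each step. The final set $\mathsf r$ is determined by $x$.

Consider $\mathsf r$ just after step $i$. If $i\in\beta$, every element of $\mathsf r$ exceeds $x_i=w(i)$, because $\beta$ is an ideal. If $i\notin\beta$, then $\mathsf r$ contains an element smaller than $x_i$, and the largest such element is $w(i)$. So $x_i$ and $\mathsf r$ determine whether $i\in\beta$, the value $w(i)$, and the previous set $\mathsf r$. ∎

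**Proposition 5.** *For all $(w,\beta)\in RB_n$, we have $\varphi(U_{w,\beta})\in N_{x(w,\beta)}+v\mathcal L$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial.

*Case 1: $n\in\beta$.* Then $p=w^{-1}(1)$ lies in $\beta$, since $p\preceq_wn$. Delete position $p$ and standardize to get $(w',\beta')\in RB_{n-1}$. The permutation $w$ is obtained from $1\,(w'(1)+1)\cdots(w'(n-1)+1)$ by right multiplication by $s_1\cdots s_{p-1}$, and the lengths add. Lemma 1 and (4) give
$$\varphi(U_{w,\beta})=\alpha(\varphi(U_{w',\beta'}))\,H_1\cdots H_{p-1}.$$
By (3), $\alpha(N_x)H_1\cdots H_{p-1}=N_{x'}$, where $x'$ is obtained from $x$ by raising all letters by one and inserting $1$ in position $p$. This operation takes $x(w',\beta')$ to $x(w,\beta)$, because step $p$ does not change $\mathsf r$. The claim follows.

*Case 2: $n\notin\beta$.* Put $j=w(n)$. Then $w=s_j\cdots s_{n-1}w'$ with $w'\in S_{n-1}$, the lengths add, and $(w',\beta)\in RB_{n-1}$. Lemma 1 and (4) give
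$$\varphi(U_{w,\beta})=H_j\cdots H_{n-1}\,\iota(\varphi(U_{w',\beta})).$$
For $x\in\mathcal P_{n-1}$, define $x^+\in\mathcal P_n$ in two steps. First raise every letter $\ge j$ by one. Then append the least unused letter of $\{j+1,\dots,n\}$, or $\infty$ if there is none. By definition, $x(w,\beta)=x(w',\beta)^+$. So it suffices to prove
$$H_j\cdots H_{n-1}\,\iota(N_x)\in N_{x^+}+v\mathcal L\qquad\text{for all }x\in\mathcal P_{n-1}.\tag{5}$$

Apply $\sigma$ and put $y=x^{-1}$. Let $t_1<\dots<t_d$ be the positions $t\ge j$ with $y_t=\infty$. Put
$$y^{(0)}=y_1\cdots y_{j-1}\,\infty\,y_j\cdots y_{n-1}.$$
For $1\le s\le d$, let $y^{(s)}$ be $y^{(0)}$ with the letter $\infty$ in position $t_s+1$ replaced by $n$. Moving the last letter to the left by (3) gives
$$N_{y\infty}H_{n-1}\cdots H_j=(-v)^dN_{y^{(0)}},$$
$$N_{yn}H_{n-1}\cdots H_j=N_{y_1\cdots y_{j-1}\,n\,y_j\cdots y_{n-1}}+(v^{-1}-v)\sum_{s=1}^d(-v)^{s-1}N_{y^{(s)}}.$$
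The $s$-th summand arises when $n$ stops to the right of the letter $\infty$ in position $t_s$. That letter then moves to position $j$, passing $s-1$ other letters $\infty$.

Hence, modulo $v\mathcal L$, the element $(N_{y\infty}+vN_{yn})H_{n-1}\cdots H_j$ equals $N_{y^{(0)}}$ if $d=0$ and $N_{y^{(1)}}$ if $d>0$. In both cases this word is $(x^+)^{-1}$. This proves (5). ∎

### 3.4 Bar invariance

Let $x^\circ$ be $x$ with its last letter replaced by $\infty$. Define an $\mathcal A$-linear map
$$\pi:\mathcal N\to\mathcal N,\qquad\pi(\widetilde N_x)=\widetilde N_{x^\circ}.$$

**Lemma 6.** *For $k<n$, we have $\pi(Z_k)=\pi(\overline{Z_k})=0$.*

*Proof.* The submodule $\langle\mathcal H_{2n}c_n\rangle$ is bar-stable. By (2), it is spanned by the elements
$$\langle H_yc_n\rangle=(-v)^{\ell(y)+1}\bigl(\widetilde N_{\operatorname{wd}(ys_n)}-\widetilde N_{\operatorname{wd}(y)}\bigr),\qquad y<ys_n.$$
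The two words agree in their first $n-1$ letters, so $\pi$ kills this submodule. By (4), it remains to show that the submodule contains $\iota(N_x)$ for each $x\in\mathcal P_{n-1}$.

Suppose $x$ has $d$ letters $\infty$. Then $\widehat{x\infty}$ is obtained from $\widehat{xn}$ by exchanging $n$ with the later letter $n+d+1$, and all letters standing between these two are smaller than $n$. So the length increases by exactly one. Thus $\iota(N_x)$ is a unit multiple of $\widetilde N_{x\infty}-\widetilde N_{xn}$. This is a unit multiple of $\langle H_yc_n\rangle$ for any $y$ with $\operatorname{wd}(y)=xn$ and $y(n+1)>n$. Such a $y$ exists because $d<n$. ∎

**Proposition 7.** *Every $Z_k$ is bar-invariant.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. For $k\ge1$ the claim follows from (4), since $\alpha$ commutes with bar.

Put $D=Z_0-\overline{Z_0}$. By (R1), $D$ commutes with $\mathcal H_n$. If $n\ge2$, then (R2) for $k=1$ gives $c_1D=0$. Each $c_i$ is conjugate to $c_1$ by a unit of $\mathcal H_n$, so
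$$c_iD=Dc_i=0\qquad(1\le i<n).$$
Write
$$D=\sum_xd_x(-v)^{\ell(\hat x)}N_x=\sum_xd_xv^{2\ell(\hat x)}\widetilde N_x .$$
By (3), $Dc_i=0$ forces $d_x=d_{xs_i}$, and similarly on the left. Hence $d_x$ depends only on the *rank* of $x$, that is, its number of finite letters. Write $d_k$ for its value in rank $k$.

The rank of $\operatorname{wd}(y)$ is $|y[n]\cap[n]|$, which weakly increases as $y$ decreases in the Bruhat order. So the span of the $N_x$ of positive rank is bar-stable. Modulo this span we have $Z_0\equiv N_{\infty\cdots\infty}\equiv B_{\infty\cdots\infty}$. Therefore $d_0=0$.

By Lemma 6, $\pi(D)=0$. For $k<n$, the coefficient of $\widetilde N_{1_{[k]}}$ in $\pi(D)$ is
$$d_k\,v^{2\ell(\widehat{1_{[k]}})}+d_{k+1}\sum_{x\ne1_{[k]},\ x^\circ=1_{[k]}}v^{2\ell(\hat x)}.$$
The sum has $n-k>0$ terms, so it is nonzero. By induction on $k$, all $d_k$ vanish. ∎

*Proof of Theorem C.* The $E_k$ generate $\mathcal R$ as a bimodule, so $\varphi$ commutes with bar by Proposition 7. By Proposition 5, $\varphi(C_{w,\beta})$ is then a bar-invariant element of $N_{x(w,\beta)}+v\mathcal L$. Hence it equals $B_{x(w,\beta)}$. By Lemma 4, $\varphi$ maps a basis bijectively onto a basis. ∎

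## 4. Proof of Theorem B

### 4.1 Labels

A permutation $y\in S_{n+m}$ has no left or right descent in $J_m$ exactly when, in both $P(y)$ and $Q(y)$, the entries $n+1,\dots,n+m$ fill a horizontal strip from left to right. Such a $y$ is determined by its shape $\lambda$ and the restrictions $\mathfrak s,\mathfrak t$ of its tableaux to $[n]$.

Write $\lambda=(n+m-|\theta|,\theta_1,\theta_2,\dots)$. For $\nu\vdash n$, the diagram $\lambda/\nu$ is a horizontal strip exactly when
$$\lambda_1\ge\nu_1\ge\theta_1\ge\nu_2\ge\cdots.$$
The first inequality follows from the others: they give $|\theta|\le n$, so $\lambda_1\ge m\ge n$.

We may therefore write $B_x=B^\theta_{\mathfrak s,\mathfrak t}$, with labels running over $\bigsqcup_\theta M(\theta)^2$. The labels do not depend on $m$, since increasing $m$ only lengthens the first row. For every $m\ge n$, the dominance order on $\lambda$ corresponds to our order on $\Lambda$. Finally, $\sigma(B^\theta_{\mathfrak s,\mathfrak t})=B^\theta_{\mathfrak t,\mathfrak s}$.

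### 4.2 One-sided cells

We recall the standard restriction argument for cells; compare [Lu, Chapter 9]. Fix $j\le2n$. Write $y\in S_{2n}$ as $y=zd$, with $z\in S_j$ and $d$ minimal in $S_jy$. Then $z$ is the subword of $y$ on the letters $[j]$, so $P(z)$ is the restriction of $P(y)$ to $[j]$.

The map $y\mapsto d$ preserves the Bruhat order. Hence the left $\mathcal H_j$-modules $\sum_{d'\le d}\mathcal H_jH_{d'}$ and $\sum_{d'<d}\mathcal H_jH_{d'}$, summed over minimal coset representatives, are spanned by Kazhdan–Lusztig basis elements. Their quotient is isomorphic to $\mathcal H_j$ by $hH_d\mapsto h$. This isomorphism commutes with bar, so it sends $c_{zd}$ to $c_z$. By (K2), we obtain:

$(\ast)$ *For the left action of $\mathcal H_j$ on $\mathcal H_{2n}$, the cell of $zd$ is $\{z'd:Q(z')=Q(z)\}$. Its based cell module is that of $z$ in $\mathcal H_j$.*

Let $\Gamma$ be the cell of $y$ for the left action of $\mathcal H_n$, and let $\nu$ be the shape of $P(y)$ restricted to $[n]$. For each $j\ge n$, $\Gamma$ lies in a single cell for $\mathcal H_j$. By $(\ast)$, the shape of $P$ restricted to $[j]$ is constant on $\Gamma$ for every $j\ge n$. Taking $j=2n$ shows that $Q$ is constant too. Thus
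$$\Gamma\subseteq\{y':Q(y')=Q(y),\text{ and the entries }>n\text{ occupy the same boxes in }P(y')\text{ and }P(y)\},$$
where the boxes are compared entry by entry. Both sets have as many elements as there are standard tableaux of shape $\nu$, so they are equal.

Since $I_n$ is a sub-bimodule spanned by basis elements, a chain in the preorder that enters $I_n$ never leaves it. So the cells of $\mathcal N$ are the cells of $\mathcal H_{2n}$, for the action of $\mathcal H_n$, that survive in the quotient. Hence the left cell of $B^\theta_{\mathfrak s,\mathfrak t}$ is
$$\{B^\theta_{\mathfrak s',\mathfrak t}:\operatorname{sh}\mathfrak s'=\operatorname{sh}\mathfrak s\}.$$
Applying $\sigma$ gives the right cells.

### 4.3 Two-sided cells

Two elements with the same $(\operatorname{sh}\mathfrak s,\theta,\operatorname{sh}\mathfrak t)$ are joined by a left equivalence followed by a right equivalence.

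Conversely, consider a closed chain of elementary left and right steps. By (K3), $\theta$ is constant along the chain. Again by (K3), each left step fixes $\mathfrak t$, and whether it can take $\mathfrak s$ to $\mathfrak s'$ does not depend on $\mathfrak t$. Each right step fixes $\mathfrak s$. Deleting the right steps and holding $\mathfrak t$ fixed therefore gives a closed chain of left steps. By §4.2, $\operatorname{sh}\mathfrak s$ is constant along the chain. By symmetry, so is $\operatorname{sh}\mathfrak t$.

On the resulting cell bimodule, the left action changes only $\mathfrak s$ and the right action changes only $\mathfrak t$. By $(\ast)$, their matrices are those of the Kazhdan–Lusztig cell modules of $\mathcal H_n$. Theorem C transfers all these statements to $\mathcal R$. ∎

## 5. Proof of Theorem A

Let $\mathcal E$ be the set of $\mathcal A$-linear maps $g:\mathcal N\to\mathcal N$ such that, for all labels,
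$$g(B^\theta_{\mathfrak s,\mathfrak t})\equiv\sum_{\mathfrak t'}r_g(\mathfrak t,\mathfrak t')B^\theta_{\mathfrak s,\mathfrak t'}\pmod{\operatorname{span}\{B^{\theta'}_{\bullet,\bullet}:\theta'<\theta\}},$$
with coefficients independent of $\mathfrak s$. This is an $\mathcal A$-algebra. By (K3), it contains right multiplication by $\mathcal H_n$.

The algebra $\mathcal E$ is also stable under $g\mapsto\bar g$, where $\bar g(z)=\overline{g(\bar z)}$. Indeed, this operation applies bar to the matrix entries of $g$ in the basis $\{B_x\}$.

**Lemma 8.** *The map $\pi$ lies in $\mathcal E$. It commutes with the left action of $\mathcal H_n$ and with the right action of $H_1,\dots,H_{n-2}$.*

*Proof.* For $m\ge n$, consider the Jucys–Murphy element
$$K_m=\sum_{j=n+1}^{n+m}H_{(n,j)}\in\mathcal H_{n+m},$$
where $(n,j)$ is a transposition. It satisfies
$$1+(v^{-1}-v)K_m=(H_nH_{n+1}\cdots H_{n+m-1})(H_{n+m-1}\cdots H_{n+1}H_n).$$
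By the braid relations, $K_m$ commutes with $H_j$ for $j\in J_m$ and for $j\le n-2$.

Right multiplication by $K_m$ therefore preserves $I_m$. It induces an operator $\kappa_m$ on $\mathcal N$ with the stated commutation properties. By (K3) for $\mathcal H_{n+m}$ and §4.1, $\kappa_m\in\mathcal E$.

Now compute in $\mathcal H_{2n+1}/I_{n+1}$:
$$(\kappa_{n+1}-\kappa_n)(N_x)=\langle H_{\hat x}H_{(n,2n+1)}\rangle=\bigl\langle H_{\hat x}\,(H_{2n}\cdots H_n)(H_{n+1}\cdots H_{2n})\bigr\rangle .$$
The last $n$ factors contribute $(-v)^n$. Since $\hat x\in S_{2n}$, we have $H_{\hat x}H_{2n}\cdots H_n=H_y$, where $y$ is obtained from $\hat x$ by inserting $2n+1$ in position $n$. Thus $\ell(y)=\ell(\hat x)+n+1$ and $\operatorname{wd}(y)=x^\circ$. By (2),
$$\kappa_{n+1}-\kappa_n=(-v)^{2n+1}\pi .$$
The lemma follows. ∎

**Lemma 9.** *Let $g=v^{-1}(1-\bar\pi)\in\mathcal E$. Put $Y_k=H_kH_{k+1}\cdots H_{n-1}$, with $Y_n=1$. Then*
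$$g(Z_k)=v^{-1}Z_k\quad(0\le k<n),\qquad g(Z_kY_k)=Z_{k-1}Y_k\quad(1\le k\le n).\tag{6}$$

*Proof.* The first identity follows from Lemma 6.

For the second, note that $Z_{k-1}-vZ_k$ is a combination of elements $N_x$ with $x_k=\infty$. By (3), if $x_i=\infty$ then $N_xH_i^{-1}$ is a multiple of $N_{xs_i}$. Hence $(Z_{k-1}-vZ_k)\overline{Y_k}$ involves only words ending in $\infty$, and so it is fixed by $\pi$.

On the other hand, $Z_{k-1}\overline{Y_k}=\overline{Y_k}Z_{k-1}$ by (R1). This element is killed by $\pi$, by Lemmas 6 and 8. Therefore
$$v(1-\pi)(Z_k\overline{Y_k})=(1-\pi)(Z_{k-1}\overline{Y_k})=Z_{k-1}\overline{Y_k}.$$
Apply bar and use Proposition 7. ∎

Next we give an algebraic version of the Fourier transform used in [Tr]. Let $h\mapsto h^\flat$ be the automorphism $H_i\mapsto H_{n-i}$ of $\mathcal H_n$. By Proposition 2, there is an $\mathcal A$-linear involution $\Phi$ of $\mathcal R$ with
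$$\Phi(hE_kh')=h^\flat E_{n-k}h'^\flat .$$
It commutes with bar. By Lemma 1, it sends $U_{w,\beta}$ to $U_{(w,\beta)^\flat}$. Hence it sends $C_{w,\beta}$ to $C_{(w,\beta)^\flat}$.

Put $\psi=\varphi\circ\Phi$. Then
$$\psi(C^\theta_{\mathfrak s,\mathfrak t})=B^\theta_{\mathfrak s,\mathfrak t},\qquad\psi(hE_kh')=h^\flat Z_{n-k}h'^\flat .$$
Since $\sigma$ fixes all $E_k$ and $Z_k$, the map $\psi$ commutes with $\sigma$. This gives $\sigma(C^\theta_{\mathfrak s,\mathfrak t})=C^\theta_{\mathfrak t,\mathfrak s}$.

The following identities hold in the algebra $\mathcal R$:
$$E_kE_1=v^{-1}E_k\quad(1\le k\le n),\qquad E_kH_k\cdots H_1E_1=E_{k+1}H_k\cdots H_1\quad(0\le k<n).\tag{7}$$
For the first, a vector of $F_k$ is the sum of a vector of $F_k$ and a vector of $F_1$ in exactly $q$ ways. For the second, if $(F,F')$ has relative position $s_k\cdots s_1$, then $F_{k+1}=F_k\oplus F'_1$.

We claim that
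$$\psi(fE_1)=g(\psi(f))\qquad\text{for all }f\in\mathcal R.\tag{8}$$
By (R1) and Lemma 8, the set of $f$ satisfying (8) is an $\mathcal A$-submodule stable under left multiplication by $\mathcal H_n$ and right multiplication by $H_2,\dots,H_{n-1}$. Comparing (6) with (7) shows that it contains $E_k$ for $k\ge1$, and $E_kH_k\cdots H_1$ for $k<n$.

The minimal representatives of $W_k\backslash S_n/W_1$ are $1$ and $s_k\cdots s_1$ if $0<k<n$, and only $1$ if $k\in\{0,n\}$. So by (R1), the listed elements generate $\mathcal R$ under these multiplications. This proves (8).

By (7) and Lemma 1, $\mathcal H_n$ and $E_1$ generate $\mathcal R$ as an algebra. Under $\psi$, right multiplication by each of these generators becomes an element of $\mathcal E$. The same therefore holds for every $f\in\mathcal R$, which is (1). ∎

**Example.** For $n=2$, put $c=c_1$. The cell blocks for $\theta=\varnothing>(1)>(2)>(1,1)$ are
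$$(1),\qquad\begin{pmatrix}E_1&E_1c\\ cE_1&c\end{pmatrix},\qquad(E_2),\qquad(cE_2).$$
By (7), $(E_1c)E_1=E_1-vE_2+cE_2$. So the structure constants of this cellular basis are neither positive nor bar-invariant.

## 6. Two consequences

Let $\mathscr H_{n,R}(q)$ be the algebra defined by Solomon's relations over a commutative ring $R$, as in [CLWY].

**Corollary 10.** *After each element is multiplied by a suitable power of $v$, the Kazhdan–Lusztig basis is defined over $\mathbb Z[q^{\pm1}]$. It then specializes to a cellular basis of $\mathscr H_{n,R}(q)$ for every commutative ring $R$ and every unit $q\in R$.*

*Proof.* Let $\mathcal R^0$ be the $\mathbb Z[q^{\pm1}]$-span of the $T_{w,\beta}$. By Lemma 1 and (7), it is generated by $T_0=v^{-1}E_1-1$ and $T_1,\dots,T_{n-1}$. These elements satisfy Solomon's relations [So, Ro]. The algebra $\mathscr H_{n,\mathbb Z[q^{\pm1}]}(q)$ is free of rank $\sum_k\binom nk^2k!$ [Wa, Proposition 2.6], so its surjection onto $\mathcal R^0$ is an isomorphism. Cellularity is preserved by base change, so it suffices to treat $\mathcal R^0$.

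Let $\tau$ be the ring automorphism of $\mathcal R$ that fixes $\mathcal R^0$ and sends $v$ to $-v$. It sends $H_i$ to $-H_i$ and $E_k$ to $(-1)^kE_k$, so it commutes with bar. It also preserves $\mathcal L_{\mathcal R}$. Hence $\tau(C_{w,\beta})=(-1)^{\ell(w)+|\beta|}C_{w,\beta}$.

Fix $\theta$ and write $\tau(C^\theta_{\mathfrak s,\mathfrak t})=\varepsilon(\mathfrak s,\mathfrak t)C^\theta_{\mathfrak s,\mathfrak t}$. The sign $\varepsilon$ is symmetric, because $\tau$ commutes with $\sigma$. Applying $\tau$ to (1) with $f\in\mathcal R^0$ gives
$$\tau(r_f(\mathfrak t,\mathfrak t'))=\varepsilon(\mathfrak s,\mathfrak t)\,\varepsilon(\mathfrak s,\mathfrak t')\,r_f(\mathfrak t,\mathfrak t').$$
So $\varepsilon(\mathfrak s,\mathfrak t)\varepsilon(\mathfrak s,\mathfrak t')$ is independent of $\mathfrak s$ whenever some $r_f(\mathfrak t,\mathfrak t')$ is nonzero.

Such pairs $(\mathfrak t,\mathfrak t')$ connect $M(\theta)$. Indeed, $\mathcal R\otimes\mathbb C(v)$ is semisimple [Ro], so its cell modules are irreducible [GL, Theorem 3.8]. Thus, for a fixed $\mathfrak t_0$,
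$$\varepsilon(\mathfrak s,\mathfrak t)=\varepsilon(\mathfrak s,\mathfrak t_0)\,\varepsilon(\mathfrak t,\mathfrak t_0)\,\varepsilon(\mathfrak t_0,\mathfrak t_0)=(-1)^{a(\mathfrak s)+a(\mathfrak t)+a_\theta}$$
for suitable integers $a(\cdot)$ and $a_\theta$. The elements $v^{a(\mathfrak s)+a(\mathfrak t)+a_\theta}C^\theta_{\mathfrak s,\mathfrak t}$ are fixed by $\tau$, so they form a basis of $\mathcal R^0$. A rescaling of this form preserves the cellular axioms. ∎

The *mirabolic $q$-Schur algebra* is defined like $\mathcal R$, with complete flags replaced by $d$-step flags for a fixed $d\geq 1$. Its canonical basis consists of the intersection cohomology classes [FMZ, §2].

**Corollary 11.** *The canonical basis of every mirabolic $q$-Schur algebra is cellular over $\mathcal A$.*

*Proof.* Flag types are compositions $\mu$ of $n$ with $d$ nonnegative parts. Let $S_\mu$ be the Young subgroup, and let $\ell_\mu$ be the length of its longest element. Pull-back to complete flags, multiplied by $v^{\ell_\eta}$, identifies the $(\mu,\eta)$-component of the algebra with
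$$\mathcal R_{\mu\eta}=\{f\in\mathcal R:\ H_if=v^{-1}f\ \ (s_i\in S_\mu),\quad fH_i=v^{-1}f\ \ (s_i\in S_\eta)\}.$$
Under this identification, the product of $f\in\mathcal R_{\mu\eta}$ and $f'\in\mathcal R_{\eta\xi}$ becomes $ff'/p_\eta$, where $p_\eta=v^{\ell_\eta}\sum_{z\in S_\eta}q^{\ell(z)}$. Products with different middle types vanish. Hence $\sigma$ induces an anti-involution.

The projections from complete flags are smooth with connected fibres, so the identification sends canonical basis elements to Kazhdan–Lusztig basis elements. The canonical basis of $\mathcal R_{\mu\eta}$ therefore consists of the $C^\theta_{\mathfrak s,\mathfrak t}$ that it contains.

By (K1) and the isomorphism $\psi$, we have $H_iC^\theta_{\mathfrak s,\mathfrak t}=v^{-1}C^\theta_{\mathfrak s,\mathfrak t}$ exactly when $n-i$ is a descent of $\mathfrak s$. The same holds on the right for $\mathfrak t$. So the canonical basis is indexed by $\bigsqcup_\theta M_d(\theta)^2$, where
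$$M_d(\theta)=\{(\mu,\mathfrak s):\ \mathfrak s\in M(\theta),\ n-i\text{ is a descent of }\mathfrak s\text{ whenever }s_i\in S_\mu\}.$$
Discard the $\theta$ for which this set is empty. Dividing (1) by $p_\eta$ gives the cellular multiplication rule, with coefficients independent of $(\mu,\mathfrak s)$. These coefficients lie in $\mathcal A$ because the algebra is defined over $\mathcal A$. ∎
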